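\documentclass[10pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A Single-Block Proof for Multiple Access Channels with Combined Cooperation and Partial Cribbing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short proof of the capacity theorem of Kopetz, Permuter and Shamai for the multiple access channel (MAC) with combined cooperation and partial cribbing. The encoders share a transcript, made of the link messages and the past cribbed symbols. We attach an independent random table to every possible transcript, and each encoder reads its next input from the current table. The receiver decodes once, by maximum likelihood. The error analysis is a union bound over the time at which the transcript of a wrong message pair leaves the true one. The proof needs no block Markov coding, backward decoding, binning, typicality, or Fourier--Motzkin elimination, and one argument covers both strictly causal and causal cribbing. In the causal case, one entropy term of the original statement needs an additional conditioning. We prove the corrected statement and show by example that the correction is necessary.
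\end{abstract}

\section{Introduction}

Two ways for the encoders of a MAC to help each other go back to Willems. In cooperation \cite{W83}, they exchange messages over rate-limited links before they transmit. In cribbing, studied with van der Meulen \cite{WM85}, each observes what the other sends. Asnani and Permuter \cite{AP13} treated partial cribbing, in which only a deterministic function of the other input is observed. Kopetz, Permuter and Shamai \cite[Theorem 1]{KPS} characterized the capacity region when the links and partial cribbing are present together.

The achievability proof in \cite{KPS} reduces the problem to the common-message model of \cite{AP13}. There, time is divided into blocks and each message is split. Each encoder decodes part of the other's message, the receiver decodes backwards, and the auxiliary rates are removed by Fourier--Motzkin elimination. The closest work to ours is that of Kolte, \"Ozg\"ur and Permuter \cite{KOP}, who observed that a cribbing encoder need not decode: it can cooperate on a bin index of the cribbed signal. Their scheme keeps the blocks, the message splitting and the backward decoding, and it adds binning rates.

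In this paper, we dispense with all of these steps. The converses in \cite{AP13,KPS} identify the auxiliary random variable (RV) with the transcript that the encoders share. We use the same identification to build the code: the auxiliary symbol is a random function of the transcript. As long as a wrong message pair reproduces the true transcript, its likelihood decays at the rate given by one of the first three bounds of the region. Once the transcripts differ, they differ forever. The wrong inputs are then independent of the true ones, and the likelihood decays at the rate given by the fourth bound.

The tools are classical. Random maps at intermediate nodes, with wrong messages sorted by where they can be told apart from the true one, are used in \cite{ACLY,ADT}. Joint decoding of one long message is used in noisy network coding \cite{NNC}. The point of first divergence in a random tree code and the union bound with a power $\rho$ are standard \cite{Gal}. We use the links as in \cite{W83} and handle causal cribbing with Shannon strategies as in \cite{WM85}. Our contribution is the symbol-by-symbol code and its analysis, which we have not seen applied to this problem. The converse is a condensed form of the one in \cite{AP13,KPS}. No earlier coding theorem is invoked.

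Section \ref{sec:main} defines the model, states the theorem and proves it. Section \ref{sec:example} shows why the causal case of \cite[Theorem 1]{KPS} has to be corrected, and Section \ref{sec:conc} concludes.

\section{The MAC with Combined Cooperation and Partial Cribbing}\label{sec:main}

\subsection{Definitions and Main Result}

All alphabets are finite and logarithms are to base 2. The channel $W(y|x_1,x_2)$ is memoryless and has no feedback. The cribbed symbols are $Z_l=g_l(X_l)$ for $l=1,2$, and we write $\bX=(X_1,X_2)$ and $\bZ=(Z_1,Z_2)$. To treat the two cases together, let $V$ be what Encoder 2 sees of the current input of Encoder 1:
\begin{itemize}
\item Case A (both encoders crib strictly causally): $V$ is a constant.
\item Case B (Encoder 2 cribs causally): $V=Z_1$.
\end{itemize}

\begin{definition}\label{def:code}
In a code of length $n$ and rates $(R_1,R_2)$, the messages $M_l$ are independent and uniform on $\{1,\dots,\lceil 2^{nR_l}\rceil\}$. The link messages $M_{12}=f_{12}(M_1)$ and $M_{21}=f_{21}(M_2)$ take at most $2^{nC_{12}}$ and $2^{nC_{21}}$ values, respectively. The inputs at time $i$ are
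\[
X_{1,i}=f_{1,i}(M_1,M_{21},Z_2^{i-1}),\qquad
X_{2,i}=f_{2,i}(M_2,M_{12},Z_1^{i-1},V_i),
\]
and the decoder estimates $(M_1,M_2)$ from $Y^n$.
\end{definition}

A rate pair is \emph{achievable} if there are such codes whose average error probability tends to zero as $n\to\infty$. The \emph{capacity region} is the closure of the set of achievable pairs.

Call a distribution \emph{admissible} if it has the form $P(u)P(x_1|u)P(x_2|u,v)W(y|x_1,x_2)$. Let $\mathcal R^A$ and $\mathcal R^B$ be, in the respective cases, the set of nonnegative pairs that satisfy
\begin{equation}\label{eq:region}
\begin{aligned}
R_1&\le I_1+C_{12}, & I_1&\triangleq H(Z_1|U)+I(X_1;Y|X_2,Z_1,U),\\
R_2&\le I_2+C_{21}, & I_2&\triangleq H(Z_2|U,V)+I(X_2;Y|X_1,Z_2,U),\\
R_1+R_2&\le I_3+C_{12}+C_{21},\quad & I_3&\triangleq H(\bZ|U)+I(\bX;Y|\bZ,U),\\
R_1+R_2&\le I_0, & I_0&\triangleq I(\bX;Y),
\end{aligned}
\end{equation}
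for some admissible distribution. These sets are closed (see the Appendix).

\begin{theorem}[Capacity Region]\label{thm:main}
For the codes of Definition \ref{def:code}, the capacity region is $\mathcal R^A$ in Case A and $\mathcal R^B$ in Case B.
\end{theorem}

In Case A this is exactly the statement of \cite{KPS}. In Case B, \cite{KPS} has $H(Z_2|U)$ where (\ref{eq:region}) has $H(Z_2|U,Z_1)$. Section \ref{sec:example} shows that the statement with $H(Z_2|U)$ is false in general. The conditioned term appears, for the model without links, in \cite[Theorem 5]{KOP}.

\subsection{Proof of Theorem \ref{thm:main}}

We let the index $s=3$ stand for both users. Thus $R_3=R_1+R_2$, $M_3=(M_1,M_2)$, and $(C_1,C_2,C_3)=(C_{12},C_{21},C_{12}+C_{21})$. The first three bounds in (\ref{eq:region}) then read $R_s\le I_s+C_s$. For an admissible distribution, $H(Z_2|U,V)=H(Z_2|U,X_1)$ and $Y$ depends only on $\bX$, so
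\begin{equation}\label{eq:entropy}
I_s+H(Y|\bX)=
\begin{cases}
H(Y), & s=0,\\
H(Z_1|U)+H(Y|U,Z_1,X_2), & s=1,\\
H(Z_2,Y|U,X_1), & s=2,\\
H(\bZ,Y|U), & s=3.
\end{cases}
\end{equation}
Both parts of the proof use the \emph{transcript}
\[
T_i\triangleq(M_{12},M_{21},\bZ^{i-1}),
\]
which both encoders know at time $i$.

\subsubsection{Converse}

Let $(R_1,R_2)$ be achievable. By Fano's inequality, $H(M_1,M_2|Y^n)\le n\epsilon_n$ with $\epsilon_n\to0$. Note that $X_{1,i}$ is a function of $(M_1,T_i)$ and that $X_{2,i}$ is a function of $(M_2,T_i,V_i)$. Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of everything else, and set $U=(Q,T_Q)$, $\bX=\bX_Q$ and $Y=Y_Q$.

This distribution is admissible. Indeed, each entry of the list
\[
M_{12},\,M_{21},\,Z_{1,1},\,Z_{2,1},\,\dots,\,Z_{1,i-1},\,Z_{2,i-1},\,V_i
\]
is a function of one message and the earlier entries. Fixing the whole list therefore confines $(M_1,M_2)$ to a product set. (This is the rectangle property of communication protocols \cite{KN}.) Hence the messages, and with them $X_{1,i}$ and $X_{2,i}$, are independent given $(T_i,V_i)$.

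Let $\bar M_1=M_2$, let $\bar M_2=M_1$, and let $\bar M_3$ be a constant. For $s=1,2,3$,
\begin{align*}
n(R_s-\epsilon_n)
&\stackrel{(a)}{\le} I(M_s;M_{12},M_{21},\bZ^n,Y^n|\bar M_s)\\
&\stackrel{(b)}{\le} nC_s+\sum_{i=1}^n I(M_s;\bZ_i,Y_i|\bar M_s,T_i,Y^{i-1})\\
&\stackrel{(c)}{\le} nC_s+\sum_{i=1}^n\big[H(\bZ_i,Y_i|\bar M_s,T_i)-H(Y_i|\bX_i)\big]\\
&\stackrel{(d)}{\le} n(C_s+I_s).
\end{align*}
Here (a) is Fano's inequality together with the independence of the messages. Step (b) uses the chain rule and $H(M_{12},M_{21}|\bar M_s)\le nC_s$. Step (c) holds because the messages determine $(T_i,\bX_i,\bZ_i)$ and the channel is memoryless. Step (d) is (\ref{eq:entropy}), directly for $s=3$, and for $s=1,2$ after the bounds
\begin{align*}
H(\bZ_i,Y_i|M_2,T_i)&\le H(Z_{1,i}|T_i)+H(Y_i|T_i,Z_{1,i},X_{2,i}),\\
H(\bZ_i,Y_i|M_1,T_i)&\le H(Z_{2,i},Y_i|T_i,X_{1,i}).
\end{align*}
These hold because $(M_2,T_i,Z_{1,i})$ determines $X_{2,i}$ and $(M_1,T_i)$ determines $X_{1,i}$. Finally, by the concavity of entropy,
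\[
n(R_3-\epsilon_n)\le I(M_3;Y^n)\le\sum_{i=1}^n\big[H(Y_i)-H(Y_i|\bX_i)\big]\le nI_0 .
\]
Thus $((R_1-\epsilon_n)^+,(R_2-\epsilon_n)^+)$ lies in the region for every $n$. Since the region is closed, it contains the capacity region.\hfill$\blacksquare$

\subsubsection{Achievability}

Fix an admissible $P$, a pair $(R_1,R_2)$ that satisfies (\ref{eq:region}), and $\delta>0$. We give Encoder $l$ a set of $\lceil2^{n(R_l-\delta)}\rceil$ messages. It suffices to show that the error probability tends to zero, since $\delta$ is arbitrary.

\emph{\underline{Code Design:}} The link messages are the residues $m_{12}=m_1\bmod\lfloor2^{nC_{12}}\rfloor$ and $m_{21}=m_2\bmod\lfloor2^{nC_{21}}\rfloor$. For each $i$ and each possible value $t$ of $T_i$, draw an independent \emph{table}. It consists of a symbol $u(t)\sim P(u)$ and, conditionally independent given $u(t)$, the symbols
\[
x_1(t,m_1)\sim P(x_1|u(t)),\qquad x_2(t,m_2,v)\sim P(x_2|u(t),v),
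\]
for all $m_1$, $m_2$ and $v$.

\emph{\underline{Encoding:}} At time $i$, the encoders send $x_1(T_i,m_1)$ and $x_2(T_i,m_2,V_i)$.

\emph{\underline{Decoding:}} Given the tables, every message pair determines an input sequence $\bx^n$. The decoder chooses the pair that maximizes $\prod_iW(y_i|\bx_i)$. Ties count as errors.

\emph{\underline{Error Analysis:}} Fix the transmitted pair $m$, and let $\Theta_i=(u(T_i),\bX_i,Y_i)$. A wrong pair $m'$ has \emph{type} $s=1$, $2$ or $3$ according to whether only the first message, only the second, or both are wrong. Primes mark the quantities that $m'$ would generate. Let $K\in\{0,\dots,n\}$ be the number of times $i$ at which $T_i'=T_i$. Since $T_i$ is a prefix of $T_{i+1}$, these are exactly the times $i\le K$, and $\bZ_i'=\bZ_i$ for all $i<K$.

\emph{Step 1: The inputs of a wrong pair.} The tables for time $i$ are independent of the past, which determines $T_i$ and $T_i'$. So, given the past, $\Theta_i$ has distribution $P$. Given also $\Theta_i=\theta=(u,\bx,y)$, the distribution of $\bX_i'$ is one of the following.
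\begin{itemize}
\item If $T_i'\ne T_i$, the two pairs read different tables, and the distribution is $q_0(\bx'|\theta)=P(\bx')$.
\item If $T_i'=T_i$, they read the same table, and we denote the distribution by $q_s(\bx'|\theta)$. We need its values only where $\bz'=\bz$. There $v'=v$, so a correct message reads the same entry and a wrong message reads a fresh one:
\[
q_1=P(x_1'|u)\,1_{\{x_2'=x_2\}},\qquad q_2=1_{\{x_1'=x_1\}}\,P(x_2'|u,v),\qquad q_3=P(\bx'|u).
\]
\end{itemize}
The joint distribution of $(\Theta^n,\bX'^n)$ is therefore $\prod_iP(\theta_i)\,q_{\sigma_i}(\bx_i'|\theta_i)$, where $\sigma_i\in\{0,s\}$ is determined by the terms before time $i$. Summing out $\bx_n',\dots,\bx_1'$ in this order shows that $\Theta^n$ is i.i.d.\ according to $P$. Hence, given $\Theta^n$, the distribution of $\bX'^n$ is $\prod_iq_{\sigma_i}(\bx_i'|\Theta_i)$.

\emph{Step 2: The pairwise error.} For $\theta$ in the support of $P$, let $F_s(\theta)$ be the sum of
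\[
q_s(\bx'|\theta)\,\frac{W(y|\bx')}{W(y|\bx)}
\]
over all $\bx'$ if $s=0$, and over those $\bx'$ with $\bz'=\bz$ if $s=1,2,3$. Then
\[
F_0=\frac{P(y)}{W(y|\bx)},\quad
F_1=\frac{P(z_1|u)P(y|u,z_1,x_2)}{W(y|\bx)},\quad
F_2=\frac{P(z_2,y|u,x_1)}{W(y|\bx)},\quad
F_3=\frac{P(\bz,y|u)}{W(y|\bx)},
\]
where for $F_1$ we used the Markov chain $X_1-(U,Z_1)-X_2$. These functions are positive, and comparison with (\ref{eq:entropy}) gives
\begin{equation}\label{eq:mean}
\E[-\log F_s(\Theta_1)]=I_s,\qquad s=0,1,2,3.
\end{equation}
Let $\mathcal E_k(m')$ be the event that $K=k$ and that $m'$ has likelihood at least that of $m$. Then
\begin{align}
\Pr\{\mathcal E_k(m')\,|\,\Theta^n\}
&\stackrel{(a)}{\le}\E\Big[1_{\{K=k\}}\prod_{i=1}^n\frac{W(Y_i|\bX_i')}{W(Y_i|\bX_i)}\,\Big|\,\Theta^n\Big]\notag\\
&\stackrel{(b)}{\le}\prod_{i<k}F_s(\Theta_i)\cdot\frac1{W(Y_k|\bX_k)}\cdot\prod_{i>k}F_0(\Theta_i)\;\triangleq\;\Lambda_{s,k},\label{eq:pair}
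\end{align}
with the middle factor omitted if $k=0$. Step (a) is Markov's inequality. For (b), note that on $\{K=k\}$ we have $\sigma_i=s$ for $i\le k$ and $\sigma_i=0$ for $i>k$. We enlarge the sum over $\bx'^n$ to all sequences with $\bz_i'=\bZ_i$ for $i<k$, and it then factors over $i$. In the $k$th factor we use $W(Y_k|\bx_k')\le1$.

\emph{Step 3: The number of wrong pairs.} Encoder $l$ has at most $2^{n(R_l-\delta)}$ wrong messages. At most a fraction $1/\lfloor2^{nC_l}\rfloor\le2\cdot2^{-nC_l}$ of them have the same residue as $m_l$, and $K\ge1$ requires both residues to be correct. Let $N_{s,k}$ be the number of pairs of type $s$ for which $K=k$ is possible, and let $J_s=\min\{I_s,I_0\}$. By (\ref{eq:region}),
\begin{equation}\label{eq:count}
\begin{aligned}
N_{s,0}&\le2^{n(R_s-\delta)}\le2^{n(I_0-\delta)},\\
N_{s,k}&\le4\cdot2^{n(R_s-C_s-\delta)}\le4\cdot2^{n(J_s-\delta)},\qquad k\ge1.
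\end{aligned}
\end{equation}

\emph{Step 4: The union bound.} As $\rho\downarrow0$, the quantity $\rho^{-1}\log\E[F_s^\rho]$ tends to $\E[\log F_s]$. By (\ref{eq:mean}), we can thus fix $\rho\in(0,1]$, not depending on $n$, such that
\begin{equation}\label{eq:rho}
\E[F_s^\rho]\le2^{-\rho(I_s-\delta/2)},\qquad s=0,1,2,3.
\end{equation}
For nonnegative numbers, $\min\{1,\sum_ja_j\}\le\sum_ja_j^\rho$. Applying the union bound given $\Theta^n$, and then (\ref{eq:pair}), we get
\[
\Pr\{\text{error}\}\le\E\Big[\min\Big\{1,\sum_{s=1}^3\sum_{k=0}^nN_{s,k}\Lambda_{s,k}\Big\}\Big]
\le\sum_{s=1}^3\sum_{k=0}^nN_{s,k}^\rho\,\E[\Lambda_{s,k}^\rho].
\]
The factors of $\Lambda_{s,k}$ are independent by Step 1, and $\E[W(Y|\bX)^{-\rho}]\le\E[1/W(Y|\bX)]\le|\mathcal Y|$. By (\ref{eq:count}) and (\ref{eq:rho}), a term with $k=0$ is at most $2^{-n\rho\delta/2}$. A term with $k\ge1$ is at most
\[
4\cdot2^{\rho n(J_s-\delta)}\cdot|\mathcal Y|\cdot2^{-\rho(n-1)(J_s-\delta/2)}\le4|\mathcal Y|^2\,2^{-n\rho\delta/2},
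\]
because $J_s\le I_0\le\log|\mathcal Y|$. Therefore, averaged over the tables,
\[
\Pr\{\text{error}\}\le12(n+1)|\mathcal Y|^2\,2^{-n\rho\delta/2}\longrightarrow0.
\]
The bound holds for every $m$, so some choice of tables meets it on average over the messages.\hfill$\blacksquare$

\section{The Second Bound in Case B}\label{sec:example}

We now show that $H(Z_2|U,Z_1)$ cannot be replaced by $H(Z_2|U)$. Take binary alphabets, $Z_l=X_l$ and $C_{12}=C_{21}=0$. Let $Y=X_1$ when $X_1=X_2$, and let $Y$ be a fair random bit otherwise.

The choice of $U$ constant, $X_1$ uniform and $X_2=Z_1$ is admissible in Case B. With $H(Z_2|U)$ in the second bound, it makes all four right-hand sides equal to 1. The region stated in \cite{KPS} thus contains $(R_1,R_2)=(0,1)$.

On the other hand, take any admissible distribution and let $p=\Pr\{X_1\ne X_2\}$. Then
\[
I_2=H(X_2|U,X_1)\le H(X_1\oplus X_2),\qquad I_0=H(Y)-p\le1-p.
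\]
For $(0,1)$ to satisfy (\ref{eq:region}), the first inequality requires $p=1/2$ and the second requires $p=0$. By Theorem \ref{thm:main}, the pair $(0,1)$ is outside the capacity region.

The discrepancy arises because Encoder 1 learns nothing from the part of $Z_2$ that merely echoes $Z_1$. It disappears when $Z_2$ is constant, that is, when only Encoder 2 cribs.

\section{Conclusions and Future Work}\label{sec:conc}

We have proved the capacity theorem for combined cooperation and partial cribbing with a single random code indexed by the transcript. The links and the cribbing enter the code in the same way, as entries of the transcript, which explains why one auxiliary RV serves both. The proof also gives an exponentially small error probability. We have not optimized the exponent, and it would be interesting to compare its best value with that of block Markov schemes. The argument relies on both encoders knowing the transcript exactly, so noisy cribbing is outside its scope.

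\appendix[The Regions Are Closed]

Given $U=u$, the inputs have a distribution of the form $P(x_1)P(x_2|v)$. The vector $(P_{\bX},I_1,I_2,I_3)$ is the average over $u$ of a continuous function of this distribution. It lies in an affine space of dimension $|\mathcal X_1||\mathcal X_2|+2$, and it determines $I_0$. By Carath\'eodory's theorem, the same vector is attained with $|\mathcal U|=|\mathcal X_1||\mathcal X_2|+3$. For this alphabet, the set of triples $(P,R_1,R_2)$ with $P$ admissible, nonnegative rates and (\ref{eq:region}) satisfied is compact. The region is its projection, and is therefore compact.\hfill$\blacksquare$

\end{document}
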